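\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\cO}{\mathcal{O}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\opt}{\mathsf{OPT}}
\newcommand{\cost}{\mathsf{cost}}
\newcommand{\ch}{\mathsf{ch}}
\newcommand{\mkk}{\textsc{Min $k$-Cut}}

\title{A Short Proof of the Parameterized Approximation Scheme\\ for \textsc{Min $k$-Cut}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The \mkk{} problem asks for a lightest set of edges that separates a weighted graph into $k$ non-empty parts. Lokshtanov, Saurabh and Surianarayanan [FOCS 2020] gave a randomized $(1+\epsilon)$-approximation algorithm with running time $(k/\epsilon)^{\cO(k)}n^{\cO(1)}$. We give a short proof of their theorem, and our algorithm is deterministic.

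We place the vertices on a line so that a near-optimal solution consists of $\cO(k)$ intervals. Three steps then suffice: one rounding of the weights, a local search that splits a vertex set into connected pieces with small boundary, and a recursion that combines solutions for the pieces using one periodic guess. The proof uses no tree decompositions, splitters, or bounds on the number of small cuts.
\end{abstract}

\section{Introduction}

An instance of \mkk{} consists of an $n$-vertex graph $G$ with non-negative edge weights and an integer $k$ with $2\le k\le n$. A \emph{$k$-cut} is a partition of $V(G)$ into $k$ non-empty parts, and its weight is that of the edges running between parts. We seek a $k$-cut of least weight, and write $\opt$ for this weight.

The problem is NP-hard, but polynomial for each fixed $k$~\cite{GH94}. Random contraction~\cite{KS96,GHLL22} and tree packing~\cite{Tho08,CQX20} solve it in time $n^{\cO(k)}$, and it is W[1]-hard with parameter $k$~\cite{DEF03}. In polynomial time one can reach ratio $2$~\cite{SV95}, and under the Small Set Expansion Hypothesis no smaller constant is possible~\cite{Man18}. Time $f(k)n^{\cO(1)}$ allows better ratios. Gupta, Lee and Li obtained $1.9997$ and then $1.81$~\cite{GLL18a,GLL18b}, and Kawarabayashi and Lin obtained $5/3+\epsilon$~\cite{KL20}. Lokshtanov, Saurabh and Surianarayanan~\cite{LSS24} reached $1+\epsilon$ in randomized time $(k/\epsilon)^{\cO(k)}n^{\cO(1)}$.

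The algorithm of~\cite{LSS24} samples edges until the optimum is $s=\cO(k\epsilon^{-3}\log n)$. It then builds a tree decomposition with edge-unbreakable bags, and runs a dynamic program in which a spanning tree limits the states and two rounds of guessing evaluate each bag. Li and Vaughn~\cite{LV26} recently made the dependence on the size of an unweighted graph near-linear. Their algorithm keeps the sampling, the tree decomposition and the two rounds of guessing. Other constructions of unbreakable decompositions~\cite{CLP19,CKL21,ALL25,Kum26} take time exponential in $s$, which is too slow for this purpose. Our aim is a short proof of the theorem of~\cite{LSS24}. As a by-product, randomness is no longer needed.

\begin{theorem}\label{thm:main}
There is a deterministic algorithm that, given a graph $G$, weights $w:E(G)\to\mathbb{Q}_{\ge0}$, an integer $2\le k\le n$ and $0<\epsilon\le1$, finds a $k$-cut of weight at most $(1+\epsilon)\opt$ in time $(k/\epsilon)^{\cO(k)}n^{\cO(1)}$.
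\end{theorem}

For $\epsilon>1$ the polynomial time $2$-approximation already suffices. As usual, $n^{\cO(1)}$ includes a polynomial in the bit length of the input. We do not optimize this factor.

\paragraph{Overview of the Algorithm.}
We view a $k$-cut as a coloring that uses all of the colors $1,\dots,k$. Walking around a tree from Thorup's packing orders the vertices so that a near-optimal coloring changes color fewer than $4k$ times. We add a path along this order, light enough that $4k$ changes cost little and heavy enough that no good solution can afford more than $\cO(k/\epsilon)$ changes. A rounding of the weights now only has to preserve colorings with few changes. This yields an unweighted multigraph whose optimum is polynomial in $k$, $1/\epsilon$ and $\log n$, to which we apply the following theorem.

\begin{theorem}\label{thm:exact}
Let $G$ be a connected multigraph with vertices $1,\dots,n$ and $m$ edges, and let $2\le k\le n$, $s\ge1$ and $h\ge k$ be integers. Call a $k$-cut a \emph{target} if it cuts at most $s$ edges and changes color at most $h$ times along $1,\dots,n$. In deterministic time $(hs\log n)^{\cO(h)}(n+m)^{\cO(1)}$ one can find a $k$-cut that cuts no more edges than any target does.
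\end{theorem}

The algorithm of Theorem~\ref{thm:exact} is recursive. It splits the current vertex set into connected pieces with small boundary, so that a target gives one color $c$ to all but $\cO(hs)$ of the pieces. It then guesses the colors at the boundaries of the exceptional pieces. The guess may be wrong elsewhere. However, it divides the pieces into groups that do not interact, and each group may either follow the guess or take color $c$ throughout. A knapsack computation makes these choices.

Compared with~\cite{LSS24}, the path and the rounding replace light-cut removal, sampling and cut counting. One local search replaces the search for lean witnesses, the refinement of tree decompositions and their compactification. One periodic guess replaces the projected trees, the feasible partitions of adhesions, both rounds of splitters and the nice decompositions.

\paragraph{Origins of the ideas.}
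The overall plan is due to~\cite{LSS24}: make the optimum small, decompose, and use Thorup's tree to keep the exponent at $\cO(k)$. So is the idea of finding a balanced cut by running flows between all pairs from a small family of sets. Unbreakability, and exploiting it by a guess followed by a knapsack, come from~\cite{KT11,CCH16,CLP19}; the guess is a form of random separation~\cite{CCC06}. Our local search is related to the merging of subclusters in hierarchical decompositions~\cite{BKR03}, and it uncrosses clusters by posimodularity as in~\cite{LM13}. Splitting cuts into dyadic boxes along an Euler tour appears in~\cite{CQ17}, and the same geometry is used for derandomization in~\cite{IEWM23}. Our rounding is Beck's argument for the discrepancy of rectangles~\cite{Bec81}. Hashing modulo a small prime is from~\cite{FKS84}.

\paragraph{Guide to the paper.}
Section~\ref{sec:prelim} fixes notation and states the three classical results we use besides maximum flow. Section~\ref{sec:reduce} contains the reduction, Section~\ref{sec:split} the local search, and Section~\ref{sec:dp} the proof of Theorem~\ref{thm:exact}. Section~\ref{sec:final} derives Theorem~\ref{thm:main}, and Section~\ref{sec:concl} closes with two questions.

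\section{Notation and Preliminaries}\label{sec:prelim}

\subsection{Colorings and Cuts}

We write $[n]=\{1,\dots,n\}$ and take logarithms to base $2$. A \emph{coloring} of a set $U$ is a map $f:U\to[k]$, and a $k$-cut is a surjective coloring of $V(G)$. A coloring $f$ \emph{cuts} a pair $uv$ if $f(u)\ne f(v)$. For a weight function $w$ on pairs, $w(f)$ is the total weight of the pairs cut by $f$; non-edges have weight $0$. If $U$ is ordered, a \emph{change} of $f$ is a pair of consecutive elements with different colors, and $\ch(f)$ is the number of changes. Passing to a subsequence never increases the number of changes.

Let $G$ be an unweighted multigraph and $U\subseteq V(G)$. For a coloring $f$ of $U$, let $\cost(f)$ be the number of edges of $G[U]$ that $f$ cuts. Let $d(U)$ be the number of edges of $G$ with exactly one end in $U$, and let $\partial U$ be the set of vertices of $U$ with a neighbor outside $U$. Note that $d(U)$ is the sum of $d(K)$ over the components $K$ of $G[U]$. Checking the contribution of each edge gives \emph{posimodularity}:
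\begin{equation}\label{eq:posi}
d(A\setminus S)+d(S\setminus A)\le d(A)+d(S)\qquad\text{for all }A,S\subseteq V(G).
\end{equation}

\subsection{Greedy Splitting, Tree Packing and Rounding}

\begin{proposition}[Saran and Vazirani~\cite{SV95}]\label{prop:sv}
A $k$-cut of weight at most $2\,\opt$ can be found in deterministic polynomial time.
\end{proposition}

\begin{proposition}[Thorup~\cite{Tho08}]\label{prop:thorup}
Given $k$ and a connected graph with positive edge weights, one can compute in deterministic polynomial time a list of spanning trees such that every minimum $k$-cut cuts at most $2k-2$ edges of some tree in the list.
\end{proposition}

Both results are also used in~\cite{LSS24}. The third is not, so we recall its proof.

\begin{proposition}[Beck and Fiala~\cite{BF81}]\label{prop:bf}
Let $\mathcal B$ be a family of subsets of a finite set $E$, with each element in at most $\Delta$ members, and let $x\in\mathbb{Q}^E$. In deterministic polynomial time one can choose $y_e\in\{\lfloor x_e\rfloor,\lceil x_e\rceil\}$ for all $e\in E$ so that $|\sum_{e\in B}(y_e-x_e)|\le\Delta$ for every $B\in\mathcal B$.
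\end{proposition}

\begin{proof}
Start with $y=x$, and call $B$ large while it has more than $\Delta$ fractional coordinates. Unless $y$ is integral, there are fewer large sets than fractional coordinates. Fix the integral coordinates and the sums over the large sets, require $\lfloor x_e\rfloor\le y_e\le\lceil x_e\rceil$, and move $y$ to a vertex of this polytope. At least one more coordinate becomes integral; repeat. The sum over $B$ stays exact until $B$ is no longer large. After that, at most $\Delta$ of its coordinates move, each by less than $1$.
\end{proof}

\section{Reduction to Ordered Instances with Small Solution Size}\label{sec:reduce}

We first find the order.

\begin{lemma}\label{lem:order}
Given $G$, $w$, $k$ and a rational $\eta>0$, one can list orders of $V(G)$ in polynomial time so that, in one of them, some $k$-cut $\varphi$ has $w(\varphi)\le\opt+\eta$ and $\ch(\varphi)<4k$.
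\end{lemma}

\begin{proof}
Add $\eta/n^2$ to the weight of every pair of vertices. A minimum $k$-cut $\varphi$ for the new weights has $w(\varphi)\le\opt+\eta$. Apply Proposition~\ref{prop:thorup} to the new weights. For each tree, take a closed walk that traverses each edge twice, and order the vertices by first visit. For some tree the walk changes color under $\varphi$ at most $4k-4$ times, and the order is a subsequence of the walk.
\end{proof}

From now on the vertex set is $[n]$ with its natural order. Put $\ell=\lceil\log n\rceil+1$.

\begin{lemma}\label{lem:round}
Given non-negative rational weights $x$ on the pairs of $[n]$, one can compute in polynomial time non-negative integer weights $y$ such that $|y(f)-x(f)|\le2\ell^4(\ch(f)+1)^2$ for every coloring $f$ of $[n]$.
\end{lemma}

\begin{proof}
A \emph{dyadic interval} is a non-empty set $[n]\cap(a2^j,(a+1)2^j]$ with integers $a\ge0$ and $0\le j<\ell$. Each vertex lies in at most $\ell$ of them, and each interval of $[n]$ is a disjoint union of at most $2\ell$ of them. The \emph{box} of two disjoint dyadic intervals is the set of pairs with one end in each. A pair lies in at most $\ell^2$ boxes, so Proposition~\ref{prop:bf} rounds $x$ with error at most $\ell^2$ on every box. Given $f$, partition $[n]$ into at most $2\ell(\ch(f)+1)$ monochromatic dyadic intervals. The pairs cut by $f$ then form a disjoint union of at most $2\ell^2(\ch(f)+1)^2$ boxes.
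\end{proof}

Adding a path excludes the colorings on which this rounding is inaccurate.

\begin{lemma}\label{lem:reduce}
Given $w$, $k$, a rational $L>0$ and an integer $r\ge1$, one can compute, in time polynomial in $r$ and the input size, an integer $s=\cO(k^3r^3\log^4n)$ and a connected multigraph $G'$ on $[n]$ with at most $(s+1)n^2$ edges, with the following property. If a $k$-cut $\varphi$ has $w(\varphi)\le2L$ and $\ch(\varphi)<4k$, then, with costs measured in $G'$,
\begin{enumerate}
\item[(a)] $\cost(\varphi)\le s$, and
\item[(b)] every $k$-cut $f$ with $\cost(f)\le\cost(\varphi)$ has $w(f)\le w(\varphi)+L/r$.
\end{enumerate}
\end{lemma}

\begin{proof}
Set
\[
H=12kr,\qquad M=2\ell^4(H+1)^2,\qquad \delta=\frac{L}{4krM},\qquad s=HM=\frac{3L}{\delta}.
\]
Apply Lemma~\ref{lem:round} to $x=w/\delta$, so that $|y(f)-w(f)/\delta|\le M$ whenever $\ch(f)\le H$. Let $G'$ have $y_{uv}$ parallel edges on each pair $uv$, and $M$ further edges between $i$ and $i+1$ for each $i<n$. Then $G'$ is connected and $\cost(f)=y(f)+M\ch(f)$ for all $f$. Hence
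\[
\cost(\varphi)\le \frac{w(\varphi)}{\delta}+4kM=\frac{w(\varphi)+L/r}{\delta}\le s,
\]
which is (a). For $f$ as in (b) we have $\ch(f)\le s/M=H$, and $\ch(f)\ge1$ because $k\ge2$. Therefore
\[
\frac{w(f)}{\delta}\le y(f)+M\le\cost(f)\le\cost(\varphi)\le\frac{w(\varphi)+L/r}{\delta}.
\]
Finally, keep at most $s+1$ edges on each pair. This preserves $\min(\cost(f),s+1)$ for all $f$, and hence preserves (a) and (b).
\end{proof}

\section{Splitting a Cluster in Polynomial Time}\label{sec:split}

In this section and the next, $G$, $k$, $s$, $h$ and the word \emph{target} are as in Theorem~\ref{thm:exact}.

\begin{definition}
A \emph{cluster} is a non-empty set $U\subseteq[n]$ such that $G[U]$ is connected, and $|U|=1$ or $d(U)\le2s$.
\end{definition}

The set $[n]$ is a cluster, and every cluster $U$ has $|\partial U|\le2s$.

\begin{theorem}\label{thm:split}
In time $(n+m)^{\cO(1)}$ one can partition a cluster $U$ with $|U|\ge2$ into at least two clusters, called \emph{pieces}, so that for every target $\varphi$ there is a color $c$ with $\varphi\equiv c$ on all but at most $6hs$ pieces.
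\end{theorem}

\begin{proof}
Start with the partition into singletons and repeat the following round. Represent each piece by its least vertex. Sort the representatives and divide them into consecutive \emph{blocks} of size $3s+1$, leaving at most $3s$ over. By one maximum flow per pair of blocks, look for a partition $U=S\cup S'$ such that each side contains a block and at most $s$ edges join the two sides. If there is none, stop.

\smallskip\noindent\emph{Improving the partition.}
Suppose we find $S$ and $S'$. Since $d(S)+d(S')\le d(U)+2s\le4s$, we may assume $d(S)\le2s$. Say that a piece \emph{straddles} $S$ if it meets both $S$ and $U\setminus S$. Pieces are connected, so at most $s$ of them straddle $S$. As $S$ contains a block, it contains at least $2s+1$ whole pieces.

While some straddling piece $A$ has $d(S\setminus A)\le d(S)$, replace $S$ by $S\setminus A$. Afterwards $S$ contains the same whole pieces and still has $d(S)\le2s$. Each piece $A$ that still straddles $S$ has $d(S\setminus A)>d(S)$ and $|A|\ge2$, so~\eqref{eq:posi} gives $d(A\setminus S)<d(A)\le2s$. Replace the pieces that meet $S$ by the components of $G[S]$ and, for each straddling $A$, the components of $G[A\setminus S]$.

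Since $d$ is additive over components, the new pieces are clusters. The partition still has at least two pieces, because $\emptyset\ne S\ne U$. Moreover, the sum of $d(A)$ over all pieces has dropped. Indeed, every piece has $d(A)\ge1$, so the old pieces inside $S$ contributed at least $2s+1$. The new ones contribute $d(S)\le2s$, and the contribution of each straddling piece has decreased. The sum is initially at most $2m$, so there are at most $2m$ improvements.

\smallskip\noindent\emph{The final partition.}
Let $\varphi$ be a target. At most $h$ blocks are not monochromatic under $\varphi$. All the other blocks have a common color $c$, since otherwise a color class of $\varphi|_U$ and its complement would serve as $S$ and $S'$. So at most $h(3s+1)+3s$ representatives have a color other than $c$. Since pieces are connected, at most $s$ pieces are not monochromatic. Thus $\varphi\equiv c$ on all but $h(3s+1)+4s\le6hs$ pieces, where we used $h\ge2$.
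\end{proof}

\section{An $(hs\log n)^{\cO(h)}$ Time Algorithm on Ordered Multigraphs}\label{sec:dp}

For each cluster in the recursion we compute a short list of colorings, one of which can stand in for the target.

\begin{definition}
A coloring $f$ of a cluster $U$ is a \emph{substitute} for a target $\varphi$ if
\[
f=\varphi\text{ on }\partial U,\qquad f(U)=\varphi(U),\qquad\cost(f)\le\cost(\varphi|_U).
\]
A list of colorings of $U$ is \emph{complete} if it contains a substitute for every target.
\end{definition}

\begin{lemma}\label{lem:step}
There is a bound $N=(hs\log n)^{\cO(h)}$, with $N\ge k$, for which the following holds. Given a cluster $U$, its pieces from Theorem~\ref{thm:split}, and a complete list $\cF_A$ of size at most $N$ for each piece $A$, one can compute a complete list $\cF_U$ of size at most $N$ in time $(N+n+m)^{\cO(1)}$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:exact} assuming Lemma~\ref{lem:step}]
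Split $[n]$ recursively by Theorem~\ref{thm:split} down to singletons. This creates fewer than $2n$ clusters. The $k$ colorings of a singleton form a complete list, and Lemma~\ref{lem:step} gives complete lists for the other clusters from the bottom up. A substitute for a target on $[n]$ is a $k$-cut of no greater cost. So we return a cheapest $k$-cut in $\cF_{[n]}$. If the list contains no $k$-cut, then there is no target and we return any $k$-cut.
\end{proof}

It remains to prove Lemma~\ref{lem:step}. Fix $U$, its pieces and their lists. Let $Z$ be the union of the sets $\partial A$ over all pieces $A$. A \emph{link} is an edge between two different pieces. The set $Z$ contains $\partial U$ and both ends of every link.

\subsection{Periodic Guesses}

\begin{lemma}\label{lem:guess}
Given an integer $t\ge2$, one can list a family $\Psi$ of $(ht\log n)^{\cO(h)}$ colorings of $Z$, in time $(ht\log n)^{\cO(h)}n^{\cO(1)}$, with the following property. If $\varphi$ is a target, $W\subseteq Z$ has size at most $t$, and $\varphi\equiv c$ on $Z\setminus W$ for some color $c$, then some $\psi\in\Psi$ agrees with $\varphi$ on $W$.
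\end{lemma}

\begin{proof}
Write $Z=\{z_1<z_2<\cdots\}$. For each of the first $\lceil t^2\log n\rceil$ primes $p$, and each coloring $g$ of $\{0,\dots,p-1\}$ with at most $2h+2$ changes, put the coloring $\psi(z_i)=g(i\bmod p)$ into $\Psi$. Here $p\le(t\log n)^{\cO(1)}$, there are at most $(pk)^{2h+3}$ choices of $g$, and $k\le h$. This gives the bounds on size and time.

The product of the differences $j-i$ over all $z_i<z_j$ in $W$ is less than $n^{t^2}$, so it has fewer than $t^2\log n$ prime divisors. Hence the indices of $W$ are distinct modulo one of our primes $p$. Set $g(i\bmod p)=\varphi(z_i)$ for $z_i\in W$, and $g=c$ elsewhere. The sequence $\varphi|_Z$ has at most $h+1$ maximal monochromatic runs of colors other than $c$. Each lies in $W$, so it maps onto a cyclic interval of residues on which $g$ is constant. Outside these intervals $g=c$. Thus $g$ has at most $2h+2$ changes, and the corresponding $\psi$ agrees with $\varphi$ on $W$.
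\end{proof}

\subsection{Completing a Guess}

Fix a color $c$ and a coloring $\psi$ of $Z$. Call $z\in Z$ \emph{active} if $\psi(z)\ne c$. Make two pieces adjacent if they are joined by a link with both ends active, and call the components of this graph on the pieces \emph{groups}.

\begin{definition}
A \emph{$(c,\psi)$-candidate} is a coloring of $U$ obtained by switching each group on or off, as follows.
\begin{itemize}
\item \emph{On:} each piece $A$ of the group receives a coloring from $\cF_A$ that agrees with $\psi$ on $\partial A$.
\item \emph{Off:} every vertex of the group receives color $c$. This is allowed only if the group contains no active vertex of $\partial U$.
\end{itemize}
\end{definition}

Every candidate agrees with $\psi$ on $\partial U$ and gives color $c$ to all inactive vertices of $Z$.

\begin{lemma}\label{lem:knapsack}
Given $c$, $\psi$ and $J\subseteq[k]$, one can find a cheapest $(c,\psi)$-candidate $f$ with $f(U)=J$, or report that none exists, in time polynomial in $2^k$, $n$, $m$ and the sizes of the lists $\cF_A$.
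\end{lemma}

\begin{proof}
No candidate cuts a link that has no active end. Every other link has its active ends in a single group, to which we assign it. If that group is on, both ends of the link are colored as in $\psi$. If it is off, both ends have color $c$. So the cost of a candidate is a sum over the groups. A group that is off pays nothing. A group that is on pays for the colorings of its pieces, and for those of its assigned links that $\psi$ cuts.

We use the following knapsack routine twice. Given menus of options, each option with a price and a set of colors, it finds for every subset of $[k]$ a cheapest choice of one option per menu whose color sets have that union. It scans the menus in turn, keeping a cheapest partial choice for each of the $2^k$ unions. First run it on the pieces of each group, and add the charge for the links, to get the cheapest way of switching the group on with each color set. Add the option off, with price $0$ and color set $\{c\}$, where it is allowed. Then run the routine on the groups.
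\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:step}]
Take $\Psi$ from Lemma~\ref{lem:guess} with $t=14hs^2$. For all $c\in[k]$, $\psi\in\Psi$ and $J\subseteq[k]$, put the candidate found by Lemma~\ref{lem:knapsack}, if there is one, into $\cF_U$. The list has at most $k2^k|\Psi|\le(hs\log n)^{\cO(h)}$ members. The last bound depends neither on $U$ nor on the lists of the pieces, and we take it as $N$. The running time follows.

To prove completeness, let $\varphi$ be a target and let $c$ be its color from Theorem~\ref{thm:split}. Call a piece \emph{ordinary} if $\varphi\equiv c$ on it, and \emph{exceptional} otherwise. Let $W$ consist of $\partial U$, the sets $\partial A$ of the exceptional pieces, and the ends of the links cut by $\varphi$. Then
\[
|W|\le2s+6hs\cdot2s+2s\le t,
\]
and $\varphi\equiv c$ on $Z\setminus W$. So some $\psi\in\Psi$ agrees with $\varphi$ on $W$.

For this $c$ and $\psi$, no group contains pieces of both kinds. Otherwise some link $uv$ with both ends active has $u$ in an exceptional piece and $v$ in an ordinary one. Then $u\in W$, so $\varphi(u)=\psi(u)\ne c=\varphi(v)$. Hence $\varphi$ cuts $uv$, so $v\in W$ and $\psi(v)=c$. This contradicts $v$ being active.

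Now switch on the groups of exceptional pieces, giving each such piece $A$ a substitute for $\varphi$ from $\cF_A$, and switch off the other groups. Both choices are allowed because $\psi=\varphi$ on $W$. The resulting candidate agrees with $\varphi$ on $Z$, so it cuts the same links as $\varphi$. On each piece it uses the same colors as $\varphi$ and costs no more. It therefore has color set $\varphi(U)$ and cost at most $\cost(\varphi|_U)$. The candidate stored for $c$, $\psi$ and $J=\varphi(U)$ is at least as cheap, and it agrees with $\psi=\varphi$ on $\partial U$. So it is a substitute for $\varphi$.
\end{proof}

\section{Putting the Steps Together: Proof of Theorem~\ref{thm:main}}\label{sec:final}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Proposition~\ref{prop:sv}, compute a $k$-cut of weight $L$ with $\opt\le L\le2\,\opt$. If $L=0$, return it. Otherwise let $r=\lceil4/\epsilon\rceil$ and apply Lemma~\ref{lem:order} with $\eta=L/r$. For each order in the list, build $G'$ and $s$ by Lemma~\ref{lem:reduce}, and run the algorithm of Theorem~\ref{thm:exact} on $G'$ with $h=4k$. Among the $k$-cuts found, return one of least weight under $w$.

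For one of the orders there is a $k$-cut $\varphi$ with $\ch(\varphi)<4k$ and $w(\varphi)\le\opt+L/r\le2L$. By Lemma~\ref{lem:reduce}(a), $\varphi$ is a target in $G'$. So the $k$-cut $f$ found for this order has $\cost(f)\le\cost(\varphi)$, and Lemma~\ref{lem:reduce}(b) gives
\[
w(f)\le w(\varphi)+L/r\le\opt+2L/r\le(1+\epsilon)\opt.
\]
Since $s=\cO(k^3\epsilon^{-3}\log^4n)$, the running time is $(k/\epsilon)^{\cO(k)}(\log n)^{\cO(k)}n^{\cO(1)}$. For every positive integer $a$ we have $(\log n)^a\le a!\,e^{\log n}\le a^an^2$. Taking $a=\cO(k)$ bounds the running time by $(k/\epsilon)^{\cO(k)}n^{\cO(1)}$.
\end{proof}

\begin{remark}
The exact algorithm of~\cite{LSS24} follows as well: for $s\ge2$, one can decide in time $s^{\cO(k)}n^{\cO(1)}$ whether a multigraph has a $k$-cut with at most $s$ edges. Keep at most $s+1$ edges on each pair. If the graph is connected, we may assume $k\le s+1$, since otherwise the answer is no. Then Lemma~\ref{lem:order} with $\eta=1/2$ and Theorem~\ref{thm:exact} with $h=4k$ find the optimum whenever it is at most $s$, in time $(ks\log n)^{\cO(k)}n^{\cO(1)}=s^{\cO(k)}n^{\cO(1)}$. If the graph has at least $k$ components, the answer is yes. Otherwise, try the at most $2^k$ ways of dividing the number of parts among the components.
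\end{remark}

\section{Conclusion}\label{sec:concl}

A vertex order along which the solution has $\cO(k)$ changes is enough to round the weights, to find balanced cuts, and to guess boundary colors. Together these steps give a deterministic $(1+\epsilon)$-approximation for \mkk{} in time $(k/\epsilon)^{\cO(k)}n^{\cO(1)}$. We leave two questions. Can a deterministic algorithm match the near-linear dependence on the graph size achieved in~\cite{LV26}? Does the same argument shorten the approximation scheme for \textsc{Min-max $k$-Cut}~\cite{CW21}, which builds on the decomposition of~\cite{LSS24}?

\end{document}
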